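# A Short Derivation of the Lifshitz Tail of Random Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a lattice of transmitter–receiver pairs, each of which is switched off independently with a fixed probability. Power control in such a network breaks down because of rare, small eigenvalues of its pathloss matrix. Moustakas, Mertikopoulos and Bambos determined the density of these eigenvalues to exponential accuracy, using a path integral, the Donsker–Varadhan theorem on the range of a random walk, and a Tauberian theorem. We prove their result, with the sharp constant and for every pathloss exponent, without these tools. The argument has two main steps. A low-energy vector has almost no mass on small cells that contain an erasure, and any set carrying almost all of its mass must be large. A union bound over the erasure-free cells then gives the tail.

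## I. Introduction

In a wireless network under power control, each transmitter raises its power until its link meets a target signal-to-interference-and-noise ratio (SINR). This adds to the interference on the other links, and if the target is too high, no finite choice of powers satisfies them all. Moustakas, Mertikopoulos and Bambos [1] studied this instability on a randomly thinned lattice and traced it to the bottom of the spectrum of an Anderson-type matrix. Their main result (Theorem 3 of [1]) gives the logarithmic asymptotics of the integrated density of states (IDS) at this edge.

The form of the answer goes back to Lifshitz [2], who argued that small eigenvalues come from large regions without impurities. The exponent can be obtained by bracketing; see [3] and, for long-range hopping, [4]. The constant is harder, because one must rule out cheaper mechanisms, such as large regions with a few scattered impurities. The classical route, which [1] follows, is to invert the Laplace transform of the IDS after estimating it with the large deviation results of Donsker and Varadhan [5]. For nonlocal operators in the continuum, see also [6], [7].

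A second route is Sznitman's enlargement of obstacles [8], which Antal [9] adapted to the simple random walk. There one replaces the impurities by a coarser configuration and proves that the principal eigenvalue barely moves. The closest precedent for our argument is the work of Ding and Xu [10] on nearest-neighbor walks. They combine boxes of low obstacle density, level sets of the principal eigenfunction and the Faber–Krahn inequality to identify the region where the walk localizes.

In this paper we also coarse-grain, but we never compare the spectrum with that of a coarser configuration. We only ask where a low-energy vector keeps its mass. This removes the need for capacities, density thresholds and pointwise eigenfunction bounds, and it treats short- and long-range interference together.

The individual devices are familiar. Estimates on small boxes containing one trap appear, for example, in Fukushima [11, Lemma 2]. Truncating a function to control its support is the usual way to pass from Faber–Krahn to Nash inequalities [12]. Averaging over the position of a window is a form of the IMS localization formula [13]. Our contribution is the short proof that results from combining them.

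### A. Summary of results

Section II describes the model. Section III states the theorem and explains the mechanism behind it. The proof is in Appendix A, and Appendix B contains routine facts about the model.

Beyond basic Fourier analysis and linear algebra, the asymptotic formula uses no outside result. The classical Faber–Krahn inequality enters only to evaluate the constant $\varepsilon_0$ in closed form.

### B. Notational conventions

Vectors and functions on $\mathbb Z^d$ and $\mathbb R^d$ are real, and $\|\cdot\|$ is the $\ell^2$ or $L^2$ norm. For a set $A$, $|A|$ is its cardinality or volume, and $1_A$ is its indicator. We write $\hat u(q)=\sum_x u(x)e^{-iq\cdot x}$ for $q\in T=[-\pi,\pi]^d$, with the analogous convention on $\mathbb R^d$. The letter $C$ denotes constants that do not depend on the energy $\lambda$, the size of the network or the erasures.

## II. Model description

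### A. The ordered network

Fix $d\ge1$, a pathloss exponent $\alpha>d$, and lengths $\delta,\ell>0$. The gain between sites of $\mathbb Z^d$ that differ by $m$ is

$$f(m)=\frac{\delta^\alpha}{(\ell^2|m|^2+\delta^2)^{\alpha/2}} .$$

The ordered network is described by the operator $(H_0u)(x)=\sum_m f(m)\,[u(x)-u(x+m)]$. Its energy is

$$\mathcal E(u)=\langle u,H_0u\rangle=\sum_{\{x,y\}}f(x-y)\,[u(x)-u(y)]^2=\int_T\varepsilon(q)\,|\hat u(q)|^2\frac{dq}{(2\pi)^d},\tag{1}$$

where the sum runs over unordered pairs and $\varepsilon(q)=\sum_m f(m)(1-\cos q\cdot m)$. The function $\varepsilon$ is bounded and continuous, and it is positive on $T\setminus\{0\}$.

Let $s=\min\{\alpha-d,2\}$. As we check in Appendix B,

$$t:=\lim_{q\to0}\frac{\varepsilon(q)}{|q|^s}=\begin{cases}\dfrac1{2d}\sum_m f(m)|m|^2,&\alpha\ge d+2,\\[2mm](\delta/\ell)^\alpha\displaystyle\int_{\mathbb R^d}\frac{1-\cos x_1}{|x|^\alpha}\,dx,&d<\alpha<d+2.\end{cases}\tag{2}$$

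In the notation of [1], $s=\alpha_{\rm eff}-d$ and $t=t_{\rm eff}$. The value $t$ is finite unless $\alpha=d+2$.

### B. Erasures and the density of states

Each site is erased independently with probability $\mathtt e\in(0,1)$, and we put $p=1-\mathtt e$. A vector is *admissible* if it has finite support and vanishes on all erased sites.

For $\Lambda=\{0,\dots,n-1\}^d$, let $H^\Lambda$ be the submatrix of $H_0$ indexed by the non-erased sites of $\Lambda$. It is positive definite, and its quadratic form is $\mathcal E$ restricted to admissible vectors supported in $\Lambda$. Define

$$\mathcal N^\Lambda(\lambda)=|\Lambda|^{-1}\,\#\{\text{eigenvalues of }H^\Lambda\text{ not exceeding }\lambda\}.$$

As in [1], the IDS $\mathcal N$ is the nonrandom limit of $\mathcal N^\Lambda$ as $n\to\infty$. By bounded convergence, $\mathcal N(\lambda)=\lim_n\mathbb E\,\mathcal N^\Lambda(\lambda)$ at its continuity points. Periodic boundary conditions give the same limit (Appendix B).

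### C. The continuum problem

The quadratic form of $(-\nabla^2)^{s/2}$ on $\mathbb R^d$ is

$$\mathcal D(g)=\int_{\mathbb R^d}|q|^s|\hat g(q)|^2\frac{dq}{(2\pi)^d}.$$

It equals $\int|\nabla g|^2$ if $s=2$, and a constant times $\iint[g(x)-g(y)]^2|x-y|^{-d-s}\,dx\,dy$ if $s<2$. In either case,

$$\mathcal D\big((|g|-h)_+\big)\le\mathcal D(g)\qquad\text{for all }h\ge0.\tag{3}$$

Let $\varepsilon_0$ be the infimum of its lowest Dirichlet eigenvalue over open sets of unit volume:

$$\varepsilon_0=\inf\{\mathcal D(\phi):\ |D|=1,\ \phi\in C_c^\infty(D),\ \|\phi\|=1\}.$$

Any such $\phi$ has $|\hat\phi|\le\|\phi\|_{L^1}\le1$. Hence the frequencies $|q|\le1$ carry at most $\pi^{-d}$ of its squared norm, and $\varepsilon_0\ge1-\pi^{-d}>0$. By scaling and mollification,

$$\mathcal D(w)\ge\varepsilon_0\,|D|^{-s/d}\,\|w\|^2\tag{4}$$

for every $w\in L^2$ with compact support in an open set $D$ of finite volume.

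## III. Stability analysis: the Lifshitz tail

For a target SINR $\gamma$, power control is feasible exactly when all eigenvalues of $H^\Lambda$ exceed $\gamma_c^{-1}-\gamma^{-1}$, where $\gamma_c^{-1}=\sum_{m\ne0}f(m)$ [1, Theorem 1]. Targets slightly above $\gamma_c$ therefore probe $\mathcal N$ near zero, where it behaves as follows.

**Theorem 1** ([1, Theorem 3]). *For every $d\ge1$ and $\alpha>d$,*

$$\lim_{\lambda\to0^+}\lambda^{d/s}\log\mathcal N(\lambda)=\log(1-\mathtt e)\,(t\varepsilon_0)^{d/s}.\tag{5}$$

*If $\alpha\ge d+2$, then $\varepsilon_0=\pi^2$ for $d=1$ and $\varepsilon_0=\pi k_0^2$ for $d=2$, where $k_0$ is the first positive zero of the Bessel function $J_0$.*

The proof is given in Appendix A; here we describe the idea.

By (2) and (4), the smallest region that supports the energy $\lambda$ has volume about $V=(t\varepsilon_0/\lambda)^{d/s}$. Such a region is erasure-free with probability $p^V$, which accounts for the lower bound.

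For the upper bound, divide space into cells of side $b$. An erased site interacts with every site of its cell with strength at least of order $b^{-\alpha}$. If $b^{-\alpha}\gg\lambda$, a vector of energy $\lambda$ must therefore keep almost all of its mass on cells with *no erasure at all*. These cells must have total volume at least about $V$.

It remains to pay for the choice of cells. We can confine the vector to a window whose side is a power of $1/\lambda$, so each cell has only polynomially many possible positions. Each cell is erasure-free with probability $p^{b^d}$, so the number of positions is negligible once $b^d\gg\log(1/\lambda)$. The choice $b\approx\lambda^{-1/(2\alpha)}$ meets both conditions on $b$.

*Remark 1.* At $\alpha=d+2$ the series defining $t$ diverges, and (5) says that the limit is $-\infty$. The proof covers this case. Appendix B also identifies the logarithmic correction.

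*Remark 2.* The upper bound, Proposition 1 below, is uniform in the size of the network. By Markov's inequality it also gives, for $\alpha\neq d+2$,

$$\mathbb P[\lambda_{\min}(H^\Lambda)\le\lambda]\le|\Lambda|\,p^{(1-o(1))V}\qquad\text{as }\lambda\to0,$$

with $o(1)$ independent of $\Lambda$. This bounds the instability probability of a finite network directly.

## IV. Conclusions

The sharp Lifshitz tail of the erasure model follows from locating the mass of a low-energy vector and counting erasure-free cells. No random walk or Laplace transform is needed. The pathloss law affects the constant only through the limit (2), so the Brownian and stable regimes have the same proof.

## Appendix A. Proof of the asymptotics of the IDS

We proceed in five steps:

1. A low-energy vector can be cut down to a finite window (Lemma 1).
2. It has little mass on cells that contain an erasure (Lemma 2).
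3. Any set that carries nearly all of its mass is large (Lemma 3).
4. A union bound then gives the upper bound (Proposition 1).
5. One trial vector gives the lower bound (Proposition 2).

### 1) Restriction to a window

A *window* is any lattice translate of $\{0,\dots,L-1\}^d$. Put $C_1=\sum_m f(m)|m|_1^{s/2}$, where $|m|_1=\sum_i|m_i|$. This sum is finite because $s/2<\alpha-d$.

**Lemma 1.** *Let $u\ne0$ have finite support and satisfy $\mathcal E(u)\le\lambda\|u\|^2$. Then there is a window $Q$ with $u1_Q\ne0$ and*

$$\mathcal E(u1_Q)\le(\lambda+C_1L^{-s/2})\,\|u1_Q\|^2.$$

*Proof.* The sites $x$ and $x+m$ lie together in $L^d\omega(m)$ windows, where $\omega(m)=\prod_i(1-|m_i|/L)_+$. Since $s/2\le1$,

$$0\le1-\omega(m)\le\min\{1,|m|_1/L\}\le(|m|_1/L)^{s/2}.$$

Summing over all windows gives $L^{-d}\sum_Q\|u1_Q\|^2=\|u\|^2$ and

$$L^{-d}\sum_Q\mathcal E(u1_Q)-\mathcal E(u)=\sum_m f(m)\,[1-\omega(m)]\sum_xu(x)u(x+m)\le C_1L^{-s/2}\|u\|^2.$$

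The claimed inequality thus holds after summation over $Q$, and hence for some $Q$ with $u1_Q\ne0$. ∎

### 2) The effect of a single erasure

When $b$ divides $L$, we partition each window into $(L/b)^d$ cubes of side $b$, called its *cells*. Let $A_Q$ be the union of the erasure-free cells of $Q$.

**Lemma 2.** *If $u$ is admissible, then $\sum_{x\in Q\setminus A_Q}u(x)^2\le Cb^\alpha\,\mathcal E(u)$.*

*Proof.* In each cell outside $A_Q$, choose an erased site $y$. For every other site $x$ of that cell, the pair $\{x,y\}$ contributes $f(x-y)u(x)^2\ge C^{-1}b^{-\alpha}u(x)^2$ to the sum in (1). These pairs are all distinct. ∎

### 3) The volume needed at low energy

The next lemma is a lattice version of (4) that allows a little mass outside the set.

**Lemma 3.** *For every $c\in(0,t\varepsilon_0)$ there is $\eta>0$ with the following property. If $u$ is a finitely supported unit vector, $A\subset\mathbb Z^d$ is finite, and*

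$$\mathcal E(u)\le\eta,\qquad\sum_{x\notin A}u(x)^2\le\eta,$$

*then $\mathcal E(u)\ge c\,|A|^{-s/d}$.*

*Proof.* Choose $t'\in(0,t)$ and $\beta\in(0,1/3)$ such that

$$t'\varepsilon_0(1-3\beta)^2(1+\beta^2)^{-s/d}\ge c.$$

By (2), there is $\rho>0$ with $d\rho^2\le\beta^4/8$ and $\varepsilon(q)\ge t'|q|^s$ for $|q|\le\rho$. Let $\kappa>0$ be the minimum of $\varepsilon$ on $\{q\in T:|q|\ge\rho\}$, and set $\eta=\min\{1,\kappa\}\,\beta^4/8$.

*Passing to the continuum.* Keep only the low frequencies of $u$:

$$g(x)=\int_{|q|\le\rho}\hat u(q)e^{iq\cdot x}\frac{dq}{(2\pi)^d},\qquad x\in\mathbb R^d.$$

This function is real and continuous, it tends to zero at infinity, and $t'\mathcal D(g)\le\mathcal E(u)$.

It is also close to the step function $U(x+y)=u(x)$, where $x\in\mathbb Z^d$ and $y\in[0,1)^d$. Indeed, Parseval's identity gives, for each such $y$,

$$\sum_{x\in\mathbb Z^d}[g(x+y)-u(x)]^2=\int_T\big|e^{iq\cdot y}1_{|q|\le\rho}-1\big|^2|\hat u(q)|^2\frac{dq}{(2\pi)^d}\le d\rho^2+\frac{\mathcal E(u)}{\kappa}\le\frac{\beta^4}4.\tag{6}$$

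Integrating over $y$ yields $\|g-U\|\le\beta^2/2$. Let $B=A+[0,1)^d$, so that $|B|=|A|$. Since $\|U\|=1$ and $\|U1_{B^c}\|\le\sqrt\eta\le\beta^2/2$, we obtain

$$\|g1_{B^c}\|\le\beta^2,\qquad\|g1_B\|\ge1-\beta^2.\tag{7}$$

*Truncation.* The set $A$ is nonempty because $\eta<1$. Put

$$h=\beta|A|^{-1/2},\qquad D=\{|g|>h\},\qquad w=(|g|-2h)_+.$$

Then $D$ is open and $w$ has compact support in $D$. By (7) and Chebyshev's inequality,

$$|D|\le|B|+\beta^4/h^2=(1+\beta^2)|A|.$$

Since $|g|\le w+2h$, (7) also gives

$$\|w\|\ge\|g1_B\|-2h|B|^{1/2}\ge1-3\beta.$$

Using (3) and (4), we conclude that

$$\mathcal E(u)\ge t'\mathcal D(g)\ge t'\mathcal D(w)\ge t'\varepsilon_0|D|^{-s/d}\|w\|^2\ge c\,|A|^{-s/d}.\qquad∎$$

### 4) The upper bound

**Proposition 1.** *Let $0<c<t\varepsilon_0$ and $0<\theta<1$. For all sufficiently small $\lambda$ and all $\Lambda$,*

$$\mathbb E\,\mathcal N^\Lambda(\lambda)\le p^{\theta v},\qquad\text{where }v=\Big(\frac{c}{\lambda+C_1\lambda^2}\Big)^{d/s}.$$

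*Proof.* Set

$$b=\lceil\lambda^{-1/(2\alpha)}\rceil,\qquad L=b\,\lceil\lambda^{-4/s}\rceil,\qquad\mu=\lambda+C_1\lambda^2.$$

Call a window $Q$ *open* if $|A_Q|\ge v$.

Let $u\ne0$ be admissible with $\mathcal E(u)\le\lambda\|u\|^2$. Lemma 1 gives a window $Q$ for which the admissible unit vector $u1_Q/\|u1_Q\|$ has energy at most $\mu$. By Lemma 2, the squared norm of this vector outside $A_Q$ is at most $Cb^\alpha\mu=O(\sqrt\lambda)$. For small $\lambda$, Lemma 3 therefore applies and gives $\mu\ge c|A_Q|^{-s/d}$. This says that $Q$ is open. Thus *no such $u$ can vanish on all open windows*.

Apply this to the span of the eigenvectors of $H^\Lambda$ with eigenvalue at most $\lambda$. On this span, restriction to the sites of $\Lambda$ covered by open windows is injective. Its dimension is therefore at most the number of those sites. Each site lies in $L^d$ windows, so

$$\mathbb E\,\mathcal N^\Lambda(\lambda)\le L^d\,\mathbb P[Q\text{ is open}].$$

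An open window has at least $k=\lceil v/b^d\rceil\ge1$ erasure-free cells. There are at most $L^{dk}$ ways to choose $k$ cells, and each choice is erasure-free with probability $p^{kb^d}$. Finally, $\log L=o(b^d)$, so for small $\lambda$,

$$\mathbb E\,\mathcal N^\Lambda(\lambda)\le\big(L^{2d}p^{b^d}\big)^k\le p^{\theta kb^d}\le p^{\theta v}.\qquad∎$$

### 5) The lower bound

**Proposition 2.** *Suppose $t<\infty$, let $c>t\varepsilon_0$, and put $R=(c/\lambda)^{1/s}$. For all sufficiently small $\lambda$,*

$$\liminf_{n\to\infty}\mathbb E\,\mathcal N^\Lambda(\lambda)\ge C^{-1}R^{-d}\,p^{R^d}.$$

*Proof.* Choose an open set $D$ of unit volume, a unit vector $\phi\in C_c^\infty(D)$, and $\sigma<1$ such that $t\mathcal D(\phi)<\sigma c$. For $y\in[0,1)^d$, define the lattice vector $u_y(x)=R^{-d/2}\phi((x+y)/R)$.

Then $\int\|u_y\|^2dy=1$. By (1) and Plancherel's identity on $\mathbb R^d$,

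$$\int\mathcal E(u_y)\,dy=\int_{\mathbb R^d}\varepsilon(q/R)\,|\hat\phi(q)|^2\frac{dq}{(2\pi)^d}=(1+o(1))\,tR^{-s}\mathcal D(\phi).\tag{8}$$

The last step is dominated convergence, using (2) and the resulting bound $\varepsilon(q)\le C|q|^s$. So for small $\lambda$, some $u_y$ normalizes to a unit vector $u$ with $\mathcal E(u)\le\sigma\lambda$.

For large $R$, the disjoint cubes $(x+y+[0,1)^d)/R$ with $u(x)\ne0$ all lie in $D$. Hence $u$ is supported on at most $R^d$ sites. These sites lie in a lattice cube of side $M\le CR$.

Place $\lfloor n/M\rfloor^d$ translates $u_j$ of $u$ in $\Lambda$, with disjoint supports. Each is admissible with probability at least $p^{R^d}$. Let $P$ be the spectral projection of $H^\Lambda$ on $[0,\lambda]$. If $u_j$ is admissible, then

$$\lambda\,(1-\|Pu_j\|^2)\le\mathcal E(u_j)\le\sigma\lambda,$$

so $\|Pu_j\|^2\ge1-\sigma$. The $u_j$ are orthonormal, and therefore

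$$|\Lambda|\,\mathcal N^\Lambda(\lambda)=\operatorname{tr}P\ge(1-\sigma)\,\#\{j:u_j\text{ is admissible}\}.$$

Take expectations, divide by $n^d$, and let $n\to\infty$. ∎

*Proof of Theorem 1.* Both propositions pass to $\mathcal N$ at its continuity points. Letting $\theta\to1$ and $c\to t\varepsilon_0$ gives (5) along those points. If $t=\infty$, Proposition 1 alone gives the limit $-\infty$, since $c$ can be arbitrarily large. As $\mathcal N$ is monotone and its continuity points are dense, (5) holds without restriction.

For $s=2$, the Faber–Krahn inequality [14] states that the ball minimizes the first Dirichlet eigenvalue of $-\nabla^2$ among open sets of a given volume. The unit interval gives $\varepsilon_0=\pi^2$, and the disc of radius $\pi^{-1/2}$ gives $\varepsilon_0=\pi k_0^2$. ∎

## Appendix B. Details on the operator $H_0$

### A. The limit (2)

Suppose first that $\alpha>d+2$. By cubic symmetry, $\frac12\sum_mf(m)(q\cdot m)^2=t|q|^2$. Taylor's formula and dominated convergence then give

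$$\big|\varepsilon(q)|q|^{-2}-t\big|\le\sum_mf(m)|m|^2\min\{1,|q|^2|m|^2\}\to0.$$

For $\alpha=d+2$, keep only the terms with $|m|\le r$. The same computation gives

$$\liminf_{q\to0}\varepsilon(q)|q|^{-2}\ge\frac1{2d}\sum_{|m|\le r}f(m)|m|^2,$$

and the right-hand side diverges as $r\to\infty$.

For $d<\alpha<d+2$, write $q=h\nu$ with $h=|q|$. Then

$$h^{-s}\varepsilon(q)=h^d\sum_{m\ne0}h^{-\alpha}f(m)\,[1-\cos(\nu\cdot hm)].$$

The right-hand side is the integral of a step function on cubes of side $h$ centered at the points $hm$. This function is bounded by the integrable function $C\min\{1,|x|^2\}|x|^{-\alpha}$. If $h\to0$ and $\nu\to\nu_0$, it converges pointwise to $(\delta/\ell)^\alpha[1-\cos(\nu_0\cdot x)]|x|^{-\alpha}$. The integral of this limit does not depend on the unit vector $\nu_0$, which proves (2).

### B. Periodic boundary conditions

The model in [1] is also formulated on the torus $\mathbb Z_n^d$. Fix $r$, take $n>2r$, and delete the terms with $|m|>r$ from both versions of $H_0$. This changes each matrix by at most $2\sum_{|m|>r}f(m)$ in norm.

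The two truncated matrices agree except in $O(rn^{d-1})$ rows, so their difference has rank $O(rn^{d-1})$. Both statements remain true after the erased rows and columns are removed. Letting $n\to\infty$ and then $r\to\infty$, the min–max principle shows that the two IDS coincide at continuity points. The periodic matrix has at most one zero eigenvalue, which does not affect the limit.

### C. The borderline exponent

This refinement is not needed for Theorem 1. For $\alpha=d+2$, let $t_*=(\delta/\ell)^\alpha|S^{d-1}|/(2d)$ and $t_\lambda=\frac12t_*\log(1/\lambda)$. We claim that

$$\log\mathcal N(\lambda)\sim\log(1-\mathtt e)\,(t_\lambda\varepsilon_0/\lambda)^{d/2}.$$

In the series for $\varepsilon(q)$, the terms with $|m|>1/|q|$ contribute $O(|q|^2)$. Replacing $1-\cos q\cdot m$ by $(q\cdot m)^2/2$ in the other terms costs $O(|q|^2)$ as well. Hence $\varepsilon(q)\sim t_*|q|^2\log(1/|q|)$.

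For the upper bound, fix $\beta$ and run the proof of Lemma 3 with $\rho=\sqrt\lambda$ and $t'=(1-\beta)t_\lambda$. Now $\kappa\ge C^{-1}\lambda\log(1/\lambda)$. For small $\lambda$, (6) and (7) therefore hold for the windowed vectors of Proposition 1, which have energy at most $\mu$. That proposition then holds with $c=\theta t_\lambda\varepsilon_0$ for any fixed $\theta<1$.

For the lower bound, take $R^2=\theta t_\lambda\varepsilon_0/\lambda$ with fixed $\theta>1$, and choose $\phi$ with $\mathcal D(\phi)<\theta\varepsilon_0$. By dominated convergence and the bound $\varepsilon(q)\le C|q|^2\log(2+1/|q|)$, the integral in (8) is asymptotic to

$$t_*R^{-2}\log R\;\mathcal D(\phi)\sim\lambda\,\frac{\mathcal D(\phi)}{\theta\varepsilon_0}.$$

The rest of the proof of Proposition 2 is unchanged. Letting $\theta\to1$ in both bounds proves the claim.

## References

[1] A. L. Moustakas, P. Mertikopoulos and N. Bambos, "Power optimization in random wireless networks," arXiv:1202.6348.

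[2] I. M. Lifshitz, "The energy spectrum of disordered systems," *Adv. Phys.*, vol. 13, 1964.

[3] B. Simon, "Lifschitz tails for the Anderson model," *J. Stat. Phys.*, vol. 38, 1985.

[4] M. Gebert and C. Rojas-Molina, "Lifshitz tails for the fractional Anderson model," arXiv:1910.02077.

[5] M. D. Donsker and S. R. S. Varadhan, "On the number of distinct sites visited by a random walk," *Comm. Pure Appl. Math.*, vol. 32, 1979.

[6] H. Ôkura, "On the spectral distributions of certain integro-differential operators with random potential," *Osaka J. Math.*, vol. 16, pp. 633–666, 1979.

[7] K. Kaleta and K. Pietruska-Pałuba, "Lifschitz tail for alloy-type models driven by the fractional Laplacian," arXiv:1906.03419.

[8] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*. Springer, 1998.

[9] P. Antal, "Enlargement of obstacles for the simple random walk," *Ann. Probab.*, vol. 23, pp. 1061–1101, 1995.

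[10] J. Ding and C. Xu, "Localization for random walks among random obstacles in a single Euclidean ball," arXiv:1807.08168.

[11] R. Fukushima, "Brownian survival and Lifshitz tail in perturbed lattice disorder," arXiv:0807.2486.

[12] A. Grigor'yan, "Heat kernel upper bounds on a complete non-compact manifold," *Rev. Mat. Iberoamericana*, vol. 10, 1994.

[13] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators*. Springer, 1987.

[14] A. Henrot, *Extremum Problems for Eigenvalues of Elliptic Operators*. Birkhäuser, 2006.
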